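\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\crit}{{\rm crit}}
\newcommand{\LR}{L(\mathbb{R})}
\newcommand{\dto}{\boldsymbol{\delta}^2_1}

\title{Magidor cardinals in $\LR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming \textsf{AD} and $V=\LR$, we determine all the Magidor cardinals below $\Theta$: an uncountable cardinal $\lambda<\Theta$ is Magidor iff $\lambda>\aleph_1$ and $\lambda$ is either regular or of countable cofinality.
This extends, in $\LR$, a theorem of Ben-Neria and Garti about limits of Kleinberg sequences.
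The proof also shows that every regular $\lambda\in(\aleph_1,\Theta)$ satisfies $\lambda\rightarrow(\lambda)^\alpha_2$ for all countable $\alpha$ simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns colorings of countable sets of ordinals under the axiom of determinacy.

Let $[A]^{\aleph_0\text{-bd}}$ be the family of countably infinite subsets of $A\subseteq\lambda$ which are bounded in $\lambda$.
The cardinal $\lambda$ is \emph{Magidor} iff for every $c:[\lambda]^{\aleph_0\text{-bd}}\rightarrow\lambda$ there is $A\in[\lambda]^\lambda$ with $c''[A]^{\aleph_0\text{-bd}}\neq\lambda$.
It is \emph{$\omega$-Magidor} iff the same holds for bounded sets of order type $\omega$.
Magidor cardinals were studied in \textsf{ZFC} by Garti and Hayut \cite{GH}, as an infinitary version of J\'onsson cardinals.

Under \textsf{AD}, Kleinberg \cite{Kl} showed that the uncountable cardinals up to $\aleph_\omega$ are J\'onsson.
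Assuming also $V=\LR$, Steel proved that the regular uncountable cardinals below $\Theta$ are measurable \cite[8.27]{St}, and Jackson, Ketchersid, Schlutzenberg and Woodin \cite{JKSW} proved that all uncountable cardinals below $\Theta$ are J\'onsson.
Ben-Neria and Garti \cite{BG} took up the corresponding problem for Magidority.
They showed that the limit $\kappa_\omega$ of the Kleinberg sequence of a strong partition cardinal $\kappa>\aleph_1$ is Magidor, that under \textsf{AD} the cardinal $\aleph_\omega$ is $\omega$-Magidor, and that the singular terms of a Kleinberg sequence below $\Theta$ are not Magidor.
We also recall a preprint of W.~Chan on Magidor cardinals and filters, which we were unable to consult.
As we remember it, it shows under \textsf{AD} that $\aleph_\omega$ is Magidor, while $\aleph_1$ and the singular cardinals of uncountable cofinality below $\Theta$ are not.
We claim no novelty for these statements.

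We settle the problem for all cardinals below $\Theta$ in $\LR$.

\begin{theorem}\label{main}
Assume $\mathsf{AD}+V=\LR$, and let $\lambda<\Theta$ be an uncountable cardinal.
\begin{enumerate}
\item[$(\aleph)$] $\lambda$ is Magidor iff $\lambda>\aleph_1$ and $\cf(\lambda)\in\{\omega,\lambda\}$.
\item[$(\beth)$] $\lambda$ is $\omega$-Magidor iff $\cf(\lambda)\in\{\omega,\lambda\}$.
\end{enumerate}
\end{theorem}

The positive direction follows from partition relations with arbitrary countable exponents (Theorem \ref{partition}), which as far as we know are new in this generality.
No connection between $\lambda$ and a strong partition cardinal is required.
On the other hand we use $V=\LR$, which the theorem of \cite{BG} on $\kappa_\omega$ does not need.

The proof uses the representation of ${\rm HOD}$ as a direct limit of mice.
We find a large set, every countable subset of which is the image of a part of a Magidor generic sequence (or of finitely many such sequences) over some mouse.
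The Prikry property then decides its color.
Three earlier ideas are involved.
The identification of closure points with critical points comes from Steel's proof of measurability.
Obtaining large cardinals in ${\rm HOD}$ by counting generators comes from \cite{JKSW}.
The Magidor genericity of critical sequences goes back to Dehornoy and Mitchell, see \cite{De,Mi,Fu}.

The sections are arranged as follows.\\

\noindent
In \textbf{Section \ref{sec:limit}} we quote what we need from inner model theory. We show that comparison creates no new closure points, and that the direct limit has a cardinal of Mitchell order at least $\chi$ in the interval $(\chi,\chi^+]$.\\

\noindent
In \textbf{Section \ref{sec:forcing}} we use Magidor forcing to turn certain closure points, called markers, into homogeneous sets.\\

\noindent
In \textbf{Section \ref{sec:magidor}} we show that there are enough markers, and prove Theorem \ref{main}.

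\section{Direct limits of mice and their closure points}\label{sec:limit}

From now on we assume $\mathsf{ZF}+\mathsf{AD}+V=\LR$, so $\mathsf{DC}$ holds.
Cardinals and cofinalities, in particular $\omega_1$, are those of $V$ unless we say otherwise.
Expressions such as $\omega^\theta$ and $\omega_1^\xi$ denote ordinal exponentiation.
Premice and iteration trees are as in \cite{MS,St}.
We use the analysis of ${\rm HOD}$ due to Steel and Woodin in the following form.

\begin{theorem}[{see \cite{St95}, \cite[\S8]{St}, \cite[\S\S6--7]{SW}}]\label{hod}
Let $\lambda<\dto$ and let $\mathscr{A}$ be a family of countable subsets of $\lambda$.
There are a countable premouse $M_0\models\mathsf{ZFC}^-$ over a real, an inaccessible cardinal $\eta$ of $M_0$ with no Woodin cardinal below it, and an iteration strategy for trees based on $M_0|\eta$, with the following properties.
Let $\mathscr{D}$ be the set of non-dropping iterates of $M_0$ by finite stacks of countable normal trees based on $M_0|\eta$, and write $N\leq P$ when $P$ is such an iterate of $N$.
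\begin{enumerate}
\item[$(a)$] For $N\leq P$ in $\mathscr{D}$, the iteration map $\pi_{N,P}$ is elementary and depends only on $N$ and $P$.
\item[$(b)$] The simultaneous comparison, by least disagreement, of countably many members of $\mathscr{D}$ produces countable normal trees of this kind, with non-dropping main branches and a common last model.
\item[$(c)$] The direct limit $M_\infty$ of $\mathscr{D}$ is wellfounded. If $\pi_N:N\rightarrow M_\infty$ are the limit maps, then $\eta_\infty=\pi_{M_0}(\eta)>\lambda$.
\item[$(d)$] There are a formula $\varphi$ and $\tau\in M_0$ as follows. If $N\in\mathscr{D}$, $\eta'=\pi_{M_0,N}(\eta)$, $G$ is $N$-generic for a poset in $N|\eta'$, and $y\in N[G]$ is a subset of $\eta'$, then
\[
\pi_N''y\in\mathscr{A}\quad\Leftrightarrow\quad N[G]\models\varphi(y,\pi_{M_0,N}(\tau)).
\]
\end{enumerate}
\end{theorem}

Let us indicate how this is read off from the usual formulation.
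Fix a real $x$ from which $\mathscr{A}$ is ordinal definable.
A suitable $x$-premouse $P$ has a Woodin cardinal $\delta$, and its least ${<}\delta$-strong cardinal is a limit of inaccessible strong cutpoints $\eta$.
This strong cardinal is sent to $\dto$ in the limit of the full system.
Trees based on $P|\eta$ are short, hence guided by Q-structures, and the limit of the iterates which they produce is an initial segment of ${\rm HOD}_x|\dto$.
Items $(a)$--$(c)$ are the commutativity, comparison and wellfoundedness properties of this part of the system.

For $(d)$, let $B$ be the set of reals coding triples $(P|\delta,\eta,y)$ such that the corresponding limit map sends $y\subseteq\eta$ pointwise onto a member of $\mathscr{A}$.
The set $B$ is ordinal definable from $x$, so there is a strongly $B$-iterable suitable $P$.
Thus $P$ has a ${\rm Coll}(\omega,\delta)$-name $\sigma$ with $\sigma^g=B\cap P[g]$ for all generic $g$, and the iteration maps preserve this property.
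After iterating $P$ we may choose $\eta$ with image above $\lambda$.
Let $M_0=P|(\delta^{++})^P$ and $\tau=(\sigma,\eta,P|(\delta^+)^P)$.
The formula $\varphi$ says that ${\rm Coll}(\omega,\delta)$ forces the existence of a $P|(\delta^+)^P$-generic $g$ such that $\sigma^g$ contains a code for $(P|\delta,\eta,y)$.

\medskip

Fix a system as in Theorem \ref{hod}.
The letters $M,N,P,Q,R$ range over $\mathscr{D}$, and all the ordinals of $M_\infty$ that we consider are below $\eta_\infty$.
Put
\[
X_N={\rm ran}(\pi_N),\qquad H_N(\beta)=\{h(a):h\in X_N\text{ is a function},\ a\in[\beta]^{<\omega}\cap{\rm dom}(h)\}.
\]
So $X_N$ is a countable elementary substructure of $M_\infty$, and $H_N(\beta)$ contains $X_N\cup\beta$ and is closed under the definable functions of $M_\infty$.
For $z\in X_N$ we write $z^N=\pi_N^{-1}(z)$.
By $(b)$, for every $N$ and every countable $s\subseteq M_\infty$ there is a \emph{normal} iterate $P$ of $N$ with $s\subseteq X_P$.

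We need some standard facts from \cite{MS,St}.
Suppose that $P$ is a normal iterate of $N$, that $Q$ is a model on the main branch, and that $j=\pi_{Q,P}$.
If $Q\neq P$, let $E$ be the extender applied to $Q$ along this branch, let $\nu(E)$ be its natural length, and let $\mu=\crit(E)=\crit(j)$.
\begin{enumerate}
\item[(T1)] Let $\nu$ be the supremum of $\nu(F)$ for the extenders $F$ used on the branch from $N$ to $Q$. Each element of $Q$ is $\pi_{N,Q}(h)(a)$ for some $h\in N$ and $a\in[\nu]^{<\omega}$, and $j$ is the identity on $\nu$.
\item[(T2)] $Q$ and $P$ have the same subsets of $\mu$, $(\mu^+)^Q\leq\nu(E)<i_E(\mu)\leq j(\mu)$, and $E\restriction\nu(E)$ is derived from $j$.
\item[(T3)] The normal measure derived from $j$ belongs to $Q$. If $\nu(E)>(\mu^+)^Q$ then it belongs to $P$ as well.
\item[(T4)] No ordinal in $(\mu,\nu(E))$ is closed under $j(h)$ for all $h:[\mu]^{<\omega}\rightarrow\mu$ in $Q$.
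\item[(T5)] If $F,F'$ are used in a comparison and agree up to $\min(\nu(F),\nu(F'))$, then they are equal and are used at the same stage.
\end{enumerate}
The first half of (T3) is the closeness lemma \cite[6.1.5]{MS}.
The second half, (T4) and (T5) come from the initial segment condition.
A failure of (T4) would make $\mu$ a Shelah cardinal in $P$, and (T5) is the main step in the proof of the comparison lemma.

By a theorem of Schlutzenberg and Steel \cite[Corollary 2.10]{Sch}, every normal measure of an iterable mouse satisfying \textsf{ZFC} is on its extender sequence.
Hence the Mitchell order of $M_\infty$ is linear.
Let $o(\kappa)$ be the Mitchell order of $\kappa$ \emph{in $M_\infty$}, and for $\xi<o(\kappa)$ let $U(\kappa,\xi)$ be the normal measure of $M_\infty$ on $\kappa$ of rank $\xi$.
It concentrates on $\{\gamma:o(\gamma)=\xi\}$ if $\xi<\kappa$, and on $\{\gamma:o(\gamma)\geq\gamma\}$ otherwise.
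These measures form a coherent sequence. In particular, for $\xi<\xi'<\min(\kappa,o(\kappa))$ and $B\subseteq\kappa$ in $M_\infty$,
\begin{equation}\label{coh}
B\in U(\kappa,\xi)\quad\Leftrightarrow\quad\{\gamma<\kappa:B\cap\gamma\in U(\gamma,\xi)\}\in U(\kappa,\xi').
\end{equation}
If $\kappa,\xi\in X_N$ then the ultrapower $N'$ of $N$ by $U(\kappa,\xi)^N$ is in $\mathscr{D}$, and $X_N\cap\kappa\subseteq\pi_{N'}(\kappa^N)<\kappa$.
So $X_N\cap\kappa$ is bounded in $\kappa$ whenever $\kappa\in X_N$ and $o(\kappa)>0$.

\begin{lemma}\label{cut}
Let $\chi\in X_N$ be an ordinal and let $s\subseteq M_\infty$ be a countable family of subsets of $\chi$ (for example, of ordinals below $\chi$).
Then there is $Q\geq N$ with $s\subseteq X_Q\subseteq H_N(\chi)$.
\end{lemma}

\begin{proof}
Take a normal iterate $P$ of $N$ with $s\subseteq X_P$.
Let $Q$ be the first model on the main branch such that $Q=P$ or $\crit(\pi_{Q,P})>\chi^Q$.
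Each extender $F$ used earlier on the branch has critical point at most the current image of $\chi^N$, so $\nu(F)\leq\chi^Q$ by (T2).
Now (T1) gives $X_Q\subseteq H_N(\chi)$.
Every subset of $\chi^P=\chi^Q$ in $P$ belongs to $Q$ and is fixed by $\pi_{Q,P}$, so $s\subseteq X_Q$.
\end{proof}

\begin{definition}
Let $\kappa\in X_N$ be regular and uncountable in $M_\infty$.
The set of \emph{closure points} of $N$ at $\kappa$ is
\[
C(N,\kappa)=\{\beta<\kappa:H_N(\beta)\cap\kappa=\beta\}.
\]
Equivalently, $C(N,\kappa)$ is the intersection of the clubs of $\kappa$ which belong to $X_N$.
\end{definition}

The set $C(N,\kappa)$ is closed in $\kappa$ and lies above $X_N\cap\kappa$.

\begin{lemma}\label{critical}
Let $P$ be a normal iterate of $N$ and let $\beta\in C(N,\kappa)\cap X_P$.
Then there is $Q\neq P$ on the main branch such that $\crit(\pi_{Q,P})=\kappa^Q=\beta^P$ and $X_Q\subseteq H_N(\beta)$.
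In particular $X_Q\cap\kappa=X_P\cap\beta$.
\end{lemma}

\begin{proof}
Let $Q$ be the first model on the main branch such that $Q=P$ or the next extender $E$ satisfies $\nu(E)>\beta^P$. Put $j=\pi_{Q,P}$.
By (T1) we have $X_Q\subseteq H_N(\beta)$, so $j''\kappa^Q\subseteq\beta^P<j(\kappa^Q)$.
Hence $E$ exists and $\mu=\crit(E)\leq\kappa^Q$.
If $\mu<\kappa^Q$ then $j(\mu)<\beta^P<\nu(E)$, contrary to (T2).
Thus $\mu=\kappa^Q\leq\beta^P$.
Since $H_Q(\beta)=H_N(\beta)$, the ordinal $\beta^P$ is closed under $j(h)$ for every $h:[\mu]^{<\omega}\rightarrow\mu$ in $Q$.
By (T4), $\beta^P=\mu$.
\end{proof}

\begin{lemma}\label{points}
Let $C=C(N,\kappa)$ and $R\geq N$.
\begin{enumerate}
\item[$(a)$] Each $\beta\in C$ is regular and uncountable in $M_\infty$. There is a normal measure $W\in H_N(\beta)$ of $M_\infty$ on $\kappa$ such that $B\in W\Leftrightarrow\beta\in B$ for all $B\subseteq\kappa$ in $H_N(\beta)$.
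\item[$(b)$] In $(a)$, if $o(\beta)<\beta$ then $W=U(\kappa,o(\beta))$. If $o(\kappa)<\kappa$ then $o(\beta)<o(\kappa)$.
\item[$(c)$] If $\beta\in X_R\cap(C\cup\{\kappa\})$, then every $B\subseteq\beta$ in $X_R$ has the form $h(a)\cap\beta$ with $h\in X_N$ and $a\in[X_R\cap\beta]^{<\omega}$.
\item[$(d)$] If $\delta\in C-X_R$ and $\beta$ is the least ordinal of $X_R$ above $\delta$, then $\beta\in C\cup\{\kappa\}$ and $\delta\in C(R,\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Take $P$ and $Q$ as in Lemma \ref{critical}.
By (T2), $\beta^P$ is regular and uncountable in $P$.
By (T3) the normal measure derived from $\pi_{Q,P}$ is in $Q$. Let $W$ be its image under $\pi_Q$.
The required equivalence holds for $B\in X_Q$ by definition.
Given $h:[\kappa]^{<\omega}\rightarrow\mathcal{P}(\kappa)$ in $X_N$, the set
\[
\{\gamma<\kappa:\forall a\in[\gamma]^{<\omega}\ (\gamma\in h(a)\Leftrightarrow h(a)\in W)\}
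\]
belongs to $W\cap X_Q$ by normality, so it contains $\beta$. This gives the equivalence for all $B\in H_N(\beta)$.

$(b)$ The rank $\xi$ of $W$ is in $H_N(\beta)$.
If $\xi<\kappa$ then $o(\beta)=\xi$ by $(a)$, and otherwise $o(\beta)\geq\beta$. Both assertions follow.

$(c)$ If $\beta=\kappa$ then $B\in H_N(\kappa)$ by Lemma \ref{cut}.
If $\beta\in C$, take $P,Q$ as in Lemma \ref{critical} with $B\in X_P$.
Then $B^P\in Q$ and $B=\pi_Q(B^P)\cap\beta$.
In both cases $B=h(a)\cap\beta$ for some $h\in X_N$ and $a\in[\beta]^{<\omega}$.
Since $B,h,\beta\in X_R\prec M_\infty$, we can choose $a$ in $X_R$.

$(d)$ Suppose that $\beta<\kappa$, and let $D\in X_N$ be a club of $\kappa$.
If $\beta\notin D$ then $\max(D\cap\beta)\in X_R\cap[\delta,\beta)$, which is impossible. So $\beta\in C\cup\{\kappa\}$.
Now let $D\in X_R$ be a club of $\beta$, and write $D=h(a)\cap\beta$ as in $(c)$. Then $a\subseteq\delta$.
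For each $\gamma<\delta$, the least ordinal of $h(a)$ above $\gamma$ lies in $H_N(\delta)\cap\kappa=\delta$.
Hence $D$ is unbounded in $\delta$, and $\delta\in D$.
\end{proof}

The next lemma allows us to put prescribed closure points into the range of a limit map while keeping all the others out.

\begin{lemma}\label{amalgam}
Let $N_i\geq M$ for $i\in\omega$, and let $P$ be the last model of their simultaneous comparison.
Then for every $\kappa\in X_M$ which is regular and uncountable in $M_\infty$,
\[
X_P\cap C(M,\kappa)=\bigcup_{i\in\omega}X_{N_i}\cap C(M,\kappa).
\]
\end{lemma}

\begin{proof}
Suppose that $\delta\in X_P\cap C(M,\kappa)$ belongs to no $X_{N_i}$.
By Lemma \ref{points}$(d)$, for every $i$ there is $\beta_i$ with $\delta\in C(N_i,\beta_i)$.
By Lemma \ref{critical} there is $Q_i$ on the main branch from $N_i$ to $P$ such that $j_i=\pi_{Q_i,P}$ has critical point $\mu=\delta^P$.
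Let $E_i$ be the extender applied to $Q_i$ along this branch.

Let $b\subseteq\mu$ be in $P$.
By Lemma \ref{points}$(c)$, $b=b'\cap\mu$ for some $b'=\pi_{M,P}(h)(a)$ with $h\in M$ and $a\in[\mu]^{<\omega}$.
For every $i$ we have $b'=j_i(\pi_{M,Q_i}(h)(a))$, hence $\pi_{M,Q_i}(h)(a)\cap\mu=b$, and therefore $j_i(b)=b'\cap j_i(\mu)$.
As $b'$ does not depend on $i$, any two of the extenders $E_i$ agree up to the smaller of their natural lengths.
By (T5), all the sides of the comparison use the same extender at the same stage.
So there was no disagreement at the index of this extender, a contradiction.
\end{proof}

We turn to the Mitchell order. A cardinal of small order has few closure points.

\begin{lemma}\label{otp}
If $o(\kappa)=\xi<\kappa$ then $\otp(C(N,\kappa))\leq\omega_1^{\xi+1}$.
\end{lemma}

\begin{proof}
We argue by induction on $\xi$, for all $N$ and $\kappa$.
Suppose that $\beta\in C=C(N,\kappa)$ and $\otp(C\cap\beta)=\omega_1^{\xi+1}$.
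As $C$ is closed, $\beta=\sup(C\cap\beta)$ and $\cf(\beta)=\omega_1$.
Choose $R\geq N$ with $\beta\in X_R$.
The countable set $X_R\cap\beta$ is bounded in $\beta$, so by Lemma \ref{points}$(d)$ the set $C(R,\beta)$ contains a tail of $C\cap\beta$.
This tail has order type $\omega_1^{\xi+1}$.
But $o(\beta)<\xi<\beta$ by Lemma \ref{points}$(b)$, so the induction hypothesis gives $\otp(C(R,\beta))\leq\omega_1^\xi$, a contradiction.
\end{proof}

\begin{proposition}\label{order}
If $\chi$ is an uncountable cardinal and $\chi^+<\eta_\infty$, then there is $\kappa\in(\chi,\chi^+]$ with $o(\kappa)\geq\chi$.
\end{proposition}

\begin{proof}
Put $\rho=\chi^+$ and assume that $o(\kappa)<\chi$ for all $\kappa\in(\chi,\rho]$.
Fix $N$ with $\chi,\rho\in X_N$.
For $\alpha\in(\chi,\rho)$ let $s(\alpha)\leq\rho$ be the least ordinal of $H_N(\alpha)$ which is at least $\alpha$, and let
\[
G(\kappa)=\{\alpha\in(\chi,\rho):\alpha<s(\alpha)=\kappa\}.
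\]
We claim that $\otp(G(\kappa))\leq\omega_1^\chi$ for every $\kappa$.

Suppose that $G(\kappa)\neq\emptyset$ and let $\alpha=\min G(\kappa)$, so $\alpha\notin H_N(\alpha)$.
Take a normal iterate $P$ of $N$ with $\alpha\in X_P$.
Let $Q$ be the first model on the main branch such that $Q=P$ or the next extender $E$ satisfies $\nu(E)>\alpha^P$, and put $j=\pi_{Q,P}$.
By (T1), $X_Q\subseteq H_N(\alpha)$.
Hence $\alpha\notin X_Q$, so $E$ exists and $\mu=\crit(E)\leq\alpha^P<\nu(E)$.
Also $\mu\leq\rho^Q$, since otherwise $\rho^P=\rho^Q<\alpha^P$.
Thus $\kappa'=\pi_Q(\mu)$ lies in $(\alpha,\rho]$, and $o(\kappa')<\chi<\kappa'$.

It follows that the normal measure $W\in Q$ derived from $j$ concentrates on the points of some fixed Mitchell order $\xi<\mu$.
So $\mu$ has Mitchell order $\xi$ in $P$.
If $W$ were in $P$, it would have rank $\xi$ there, which is impossible.
By (T3), $\nu(E)=(\mu^+)^Q$.
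Therefore $\alpha^P=j(h)(\mu)$ for a canonical function $h\in Q$.
If $\mu<\alpha^P$, this gives $\alpha\in H_Q(\alpha)=H_N(\alpha)$.
So $\mu=\alpha^P$, whence $\alpha\in C(Q,\kappa')$ and $\kappa'=s(\alpha)=\kappa$.
Every $\alpha'\in G(\kappa)$ satisfies $H_Q(\alpha')\cap\kappa=H_N(\alpha')\cap\kappa=\alpha'$.
Thus $G(\kappa)\subseteq C(Q,\kappa)$, and the claim follows from Lemma \ref{otp}.

Let $K$ be the least set of ordinals which contains all ordinals $\leq\omega_1^\chi$ and is closed under the following operations: $a\mapsto h(a)$ for $h\in X_N$ and finite $a$, whenever the value is an ordinal, and the map sending $(\kappa,i)$ to the $i$th element of $G(\kappa)$.
These are countably many finitary operations, so $|K|=\chi$.
If $\alpha\in(\chi,\rho)$ and $\alpha\subseteq K$ then $s(\alpha)\in K$.
Either $\alpha=s(\alpha)$ or $\alpha\in G(s(\alpha))$, so $\alpha\in K$ by the claim.
By induction $\chi^+\subseteq K$, a contradiction.
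\end{proof}

\section{Homogeneous sets from Magidor forcing}\label{sec:forcing}

We keep the system $\mathscr{D}$ and the family $\mathscr{A}$.
Throughout this section we fix $M\in\mathscr{D}$, a length $1\leq\ell\leq\omega$ and an increasing sequence $(\kappa_n:n<\ell)$ such that
\[
\omega_1\in X_M,\qquad\omega_1<\kappa_n\in X_M,\qquad o(\kappa_n)\geq\omega_1.
\]
Let $C_n=C(M,\kappa_n)$ and $C=\bigcup_{n<\ell}C_n$.
Note that $C_0$ lies above $\omega_1$ and $C_{n+1}$ lies above $\kappa_n$.

\begin{definition}
For $R\geq M$ let $\tr(R)=X_R\cap C$. A set of this form is called a \emph{trace}.
A \emph{marker} is an ordinal $\beta\in C$ such that $\{\beta\}$ is a trace and $o(\beta)\geq\omega_1$.
\end{definition}

\begin{lemma}\label{traces}${}$
\begin{enumerate}
\item[$(a)$] A countable union of traces is a trace.
\item[$(b)$] If $Y$ is a trace and $\zeta<\omega_1$, then $Y=\tr(R)$ for some $R\geq M$ with $\zeta\subseteq X_R$.
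\item[$(c)$] Suppose that $R\geq M$, $\xi\in X_R$ and $\xi<\min(\kappa_n,o(\kappa_n))$. Then there is a least $\gamma\in C_n$ which is above all members of $\tr(R)\cap C_n$ and satisfies $o(\gamma)\geq\xi$. Moreover $o(\gamma)=\xi$, and $\tr(R)\cup\{\gamma\}$ is a trace.
\end{enumerate}
\end{lemma}

\begin{proof}
Item $(a)$ follows from Lemma \ref{amalgam} and countable choice.
For $(b)$, Lemma \ref{cut} gives $Q\geq M$ with $\zeta\subseteq X_Q\subseteq H_M(\omega_1)$.
Then $\tr(Q)=\emptyset$, and we compare $Q$ with a model whose trace is $Y$.

For $(c)$, put $\kappa=\kappa_n$. Let $R'$ be the ultrapower of $R$ by $U(\kappa,\xi)^R$ and let $\gamma=\pi_{R'}(\kappa^R)$.
Then $X_{R'}=\{h(\gamma):h\in X_R\}$ and $X_{R'}\cap\gamma=X_R\cap\kappa$, and $\gamma$ belongs to every set in $U(\kappa,\xi)\cap X_R$.
So $\gamma\in C_n$, $o(\gamma)=\xi<\gamma$, $\gamma$ is above $\tr(R)\cap C_n$, and the traces of $R$ and $R'$ agree below $\gamma$.

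Suppose that $\delta\in\tr(R')-\tr(R)$ and $\delta>\gamma$.
If $\delta<\kappa$ then $\delta=h(\gamma)$ for some $h:\kappa\rightarrow\kappa$ in $X_R$.
Coding $h$ by a subset of $\kappa$, we get $h\in H_M(\gamma)$ from Lemma \ref{points}$(c)$.
Then $\delta\in H_M(\delta)$, contrary to $\delta\in C_n$.
If $\delta>\kappa$ then $\delta$ is a closure point of $R$ by Lemma \ref{points}$(d)$, although $\delta\in X_{R'}\subseteq H_R(\delta)$.
This is absurd, so $\tr(R')=\tr(R)\cup\{\gamma\}$.

Finally, let $\delta\in C_n\cap\gamma$ be above $\tr(R)\cap C_n$.
By Lemma \ref{points}$(d)$, the least ordinal of $X_{R'}$ above $\delta$ is $\gamma$, and $\delta\in C(R',\gamma)$.
Hence $o(\delta)<\xi$ by Lemma \ref{points}$(b)$. This proves the minimality of $\gamma$.
\end{proof}

If $\beta\in C_n$ is a marker, let $\beta^*$ be the next element of $C_n$.
By Lemma \ref{traces}$(c)$ with $\xi=0$, the ordinal $\beta^*$ exists, $o(\beta^*)=0$, and $\{\beta,\beta^*\}$ is a trace.

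We now recall Magidor forcing \cite{Ma}, in the version with a coherent sequence (\cite{Mi}, \cite[\S5]{Gi}).
For an ordinal $i>0$ let $\rk(i)$ be the last exponent in its Cantor normal form, and let $\rk(0)=0$.
If $j$ is a limit ordinal then $\rk(i)<\rk(j)$ for all sufficiently large $i<j$.
Work over a model of \textsf{ZFC} with a coherent sequence $U$, and suppose that $0<\theta\leq o(\kappa)$ and $\theta<\rho<\kappa$, where $\rho$ is an infinite cardinal.
Let $\mathbb{M}(\kappa,\theta,\rho)$ be Magidor forcing at $\kappa$ with the measures $U(\kappa,\xi)$ for $\xi<\theta$, restricted to the points $\gamma>\rho$ with $o(\gamma)<\theta$.
A \emph{pure} condition is one with empty stem, so it is given by a single set in $\bigcap_{\xi<\theta}U(\kappa,\xi)$.
\begin{enumerate}
\item[(M1)] The forcing has size at most $2^\kappa$ and adds no subsets of $\rho$. Every sentence of the forcing language is decided by a pure condition.
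\item[(M2)] (Mitchell's criterion \cite{Mi}; see also \cite[Theorem 2.17]{BeGi}.) Let $g:\omega^\theta+1\rightarrow(\rho,\kappa]$ be increasing and continuous, with $g(\omega^\theta)=\kappa$ and $o(g(i))=\rk(i)$ for $i<\omega^\theta$. Suppose that for every limit $j\leq\omega^\theta$, every ground model set in $\bigcap_{\xi<\rk(j)}U(g(j),\xi)$ contains $g(i)$ for all sufficiently large $i<j$. Then $g''\omega^\theta$ is the club added by a generic filter. This filter contains every pure condition whose set includes $g''\omega^\theta$.
\end{enumerate}

Both facts extend to a finite product in which the parameter $\rho$ of each factor $\mathbb{M}$ is at least the size of the product $\mathbb{Q}$ of the earlier factors.
Indeed, $\mathbb{M}$ adds no subsets of $\mathbb{Q}$, so generic filters for $\mathbb{Q}$ and $\mathbb{M}$ are always mutually generic.
Next, let $\sigma$ be a sentence for $\mathbb{Q}\times\mathbb{M}$.
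By (M1) and $\kappa$-completeness, one pure $p\in\mathbb{M}$ decides all the statements ``$q\Vdash\sigma$'' and ``$q\Vdash\neg\sigma$'' for $q\in\mathbb{Q}$.
The conditions $q$ for which $p$ forces one of the two statements are dense in $\mathbb{Q}$.
By induction some pure $q_0\in\mathbb{Q}$ decides which of the two kinds meets the generic filter, and then $(q_0,p)$ decides $\sigma$.

\begin{proposition}\label{homog}
Let $A_n=\{\beta^*:\beta\in C_n\text{ is a marker}\}$ for $n<\ell$.
Suppose that $y\subseteq\bigcup_{n<\ell}A_n$ is countable and meets only finitely many of the sets $A_n$.
Then the truth value of $y\in\mathscr{A}$ depends only on $(\otp(y\cap A_n):n<\ell)$.
\end{proposition}

\begin{proof}
Let $m$ be least with $y\subseteq\bigcup_{n\leq m}A_n$, let $\alpha_n=\otp(y\cap A_n)$, and put $\bar\alpha=(\alpha_0,\ldots,\alpha_m)$.
Let $\theta>0$ be least such that $\alpha_n<\omega^\theta$ for all $n\leq m$. So $\theta$ is countable.

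\medskip\noindent\emph{Step 1: predicting the truth value from $\bar\alpha$.}
Put $\rho_0=\omega_1$ and $\rho_{n+1}=(2^{\kappa_n})^{M_\infty}$.
In $M_\infty$ consider $\mathbb{P}=\prod_{n\leq m}\mathbb{M}(\kappa_n,\theta,\rho_n)$.
Let $\dot y$ be the canonical name for the set which consists, for each $n\leq m$, of the first $\alpha_n$ points of order zero in the $n$th generic club.
Let $(B_0,\ldots,B_m)$ be the first pure condition, in the canonical wellordering of $M_\infty$, which decides $\varphi(\dot y,\pi_{M_0}(\tau))$.
These objects are definable from $\bar\alpha$ and members of $X_M$, so they belong to $H_M(\omega_1)$.
We shall show that $y\in\mathscr{A}$ iff the decision is positive.

\medskip\noindent\emph{Step 2: extending $y\cap A_n$ to a sequence.}
Fix $n\leq m$. Let $(\beta_\iota:\iota<\alpha_n)$ be the increasing sequence of markers for which $y\cap A_n=\{\beta_\iota^*:\iota<\alpha_n\}$.
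Let $e$ enumerate the non-limit ordinals below $\omega^\theta$, including $0$. This set has order type $\omega^\theta$.
We define ordinals $g_n(i)$ for $i<\omega^\theta$ and traces $Y_i\subseteq C_n$ for $i\leq\omega^\theta$.
Start with $Y_0=\emptyset$ and take unions at limits.
\begin{itemize}
\item If $i=e(\iota)$ with $\iota<\alpha_n$, let $g_n(i)=\beta_\iota^*$ and $Y_{i+1}=Y_i\cup\{\beta_\iota,\beta_\iota^*\}$.
\item Otherwise, let $g_n(i)$ be the least element of $C_n$ above $Y_i$ whose order is at least $\rk(i)$, and let $Y_{i+1}=Y_i\cup\{g_n(i)\}$.
\end{itemize}
By Lemma \ref{traces} the recursion is well defined, each $Y_i$ is a trace, and $o(g_n(i))=\rk(i)$.

By induction on $i$, every $\beta_\iota$ with $e(\iota)\geq i$ lies above $Y_i$.
For the successor step, if $e(\iota)>i$ then $g_n(i)\leq\beta_\iota$ in both cases, and equality is excluded since $o(g_n(i))<\omega_1\leq o(\beta_\iota)$.
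It follows that $g_n$ is increasing and cofinal in $Y^n=Y_{\omega^\theta}$, and that for limit $j<\omega^\theta$ the least element of $Y^n$ above $g_n''j$ is $g_n(j)$.
Put $g_n(\omega^\theta)=\kappa_n$.

\medskip\noindent\emph{Step 3: genericity.}
By Lemma \ref{traces} there is $P\geq M$ with $\tr(P)=\bigcup_{n\leq m}Y^n$ and $\omega^\theta+1\subseteq X_P$.
So $\pi_P$ fixes all ordinals $\leq\omega^\theta$, and the objects of Step 1 belong to $X_P$.
Fix $n\leq m$ and write $g=g_n$, $\kappa=\kappa_n$.
We check that $\pi_P^{-1}\circ g$ satisfies (M2) over $P$.
By Lemma \ref{points}$(a),(b)$, for every $i<\omega^\theta$,
\begin{equation}\label{type}
g(i)\text{ belongs to every set in }U(\kappa,\rk(i))\cap H_M(g(i)).
\end{equation}
In particular $g''\omega^\theta\subseteq B_n$.

Let $j\leq\omega^\theta$ be a limit ordinal, and put $\beta=g(j)$ and $\delta=\sup g''j$.
Then $\delta\in C_n\cup\{\kappa\}$.
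By Lemma \ref{points}$(d)$, the least ordinal of $X_P$ which is at least $\delta$ belongs to $Y^n\cup\{\kappa\}$, so it equals $\beta$.
Thus $g''j$ is cofinal in $X_P\cap\beta$, which means that $\pi_P^{-1}\circ g$ is continuous at $j$.

Now let $B\in X_P$ belong to $U(\beta,\xi)$ for all $\xi<\rk(j)$.
By Lemma \ref{points}$(c)$ we have $B=B'\cap\beta$, where $B'=h(a)\cap\kappa$, $h\in X_M$ and $a\in[X_P\cap\beta]^{<\omega}$.
We claim that $B'\in U(\kappa,\xi)$ for all $\xi<\rk(j)$.
This is clear if $\beta=\kappa$.
Otherwise the set $\{\gamma<\kappa:B'\cap\gamma\in U(\gamma,\xi)\}$ lies in $H_M(\beta)$ and contains $\beta$.
So it belongs to $U(\kappa,\rk(j))$ by Lemma \ref{points}$(a),(b)$, and the claim follows from \eqref{coh}.
For all sufficiently large $i<j$ we have $a\subseteq g(i)$ and $\rk(i)<\rk(j)$, and then $g(i)\in B'\cap\beta=B$ by \eqref{type}.

\medskip
Hence the sequences $\pi_P^{-1}\circ g_n$ for $n\leq m$ determine a $P$-generic filter $G\subseteq\mathbb{P}^P$ which contains $(B_0^P,\ldots,B_m^P)$.
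By Step 2, the interpretation of $\dot y^P$ by $G$ is sent by $\pi_P$ pointwise onto $y$.
By Theorem \ref{hod}$(d)$ and the elementarity of $\pi_P$, we conclude that $y\in\mathscr{A}$ iff the decision in Step 1 is positive.
\end{proof}

\section{Magidority below $\Theta$}\label{sec:magidor}

We begin with the obstructions, which are elementary.
The second one uses the device of \cite{BG} of coding a real by two kinds of pairs.

\begin{proposition}\label{negative}${}$
\begin{enumerate}
\item[$(\aleph)$] $\aleph_1$ is not Magidor.
\item[$(\beth)$] If $\lambda<\Theta$ is a cardinal and $\omega<\cf(\lambda)<\lambda$, then $\lambda$ is not $\omega$-Magidor.
\end{enumerate}
\end{proposition}

\begin{proof}
For $(\aleph)$, let $c(y)=\alpha$ when $\otp(y)=\omega+\alpha$. Every uncountable subset of $\omega_1$ realizes all the colors.

For $(\beth)$, divide $\lambda$ into $\cf(\lambda)$ bounded intervals.
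For $y=\{y_0<y_1<\cdots\}$ of order type $\omega$ define $r_y\in{}^\omega2$ by letting $r_y(k)=1$ iff $y_{2k}$ and $y_{2k+1}$ lie in the same interval.
Let $A\in[\lambda]^\lambda$.
Since $\cf(\lambda)<\lambda$, there are intervals $I_0<I_1<\cdots$ each of which contains two points of $A$.
Their union is bounded since $\cf(\lambda)>\omega$.
Given $r\in{}^\omega2$, take two points of $A\cap I_{2k}$ if $r(k)=1$, and one point from each of $A\cap I_{2k}$ and $A\cap I_{2k+1}$ if $r(k)=0$.
The resulting set $y$ satisfies $r_y=r$.
Composing $y\mapsto r_y$ with a surjection from ${}^\omega2$ onto $\lambda$ gives the required coloring.
\end{proof}

For the positive direction it remains to produce markers.

\begin{theorem}\label{partition}
Assume $\mathsf{AD}+V=\LR$. Let $\lambda$ be a cardinal with $\aleph_1<\lambda<\Theta$, and let $d:[\lambda]^{\leq\aleph_0}\rightarrow2$.
\begin{enumerate}
\item[$(\aleph)$] If $\lambda$ is regular, then there is $A\in[\lambda]^\lambda$ such that for countable $y\subseteq A$ the value $d(y)$ depends only on $\otp(y)$.
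\item[$(\beth)$] If $\cf(\lambda)=\omega$, then there are infinite sets $A_0<A_1<\cdots$ whose union $A$ belongs to $[\lambda]^\lambda$, such that for bounded countable $y\subseteq A$ the value $d(y)$ depends only on $(\otp(y\cap A_n):n\in\omega)$.
\item[$(\gimel)$] If $\lambda=\chi^+$ for a cardinal $\chi>\aleph_1$, then there is $A\in[\lambda]^\chi$ such that for countable $y\subseteq A$ the value $d(y)$ depends only on $\otp(y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\lambda<\dto$.
Indeed, if the theorem fails, then it fails in some $L_\gamma(\mathbb{R})$ which satisfies a large finite fragment of \textsf{ZF}.
Since $L_{\dto}(\mathbb{R})\prec_{\Sigma_1}\LR$ (see \cite[\S2.4]{KW}), there is such a $\gamma$ below $\dto$.
Let $\lambda,d$ be a counterexample in $L_\gamma(\mathbb{R})$.
This model contains a surjection from $\mathbb{R}$ onto $\lambda$, so by the Coding Lemma it contains all subsets of $\lambda\times\lambda$.
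Hence $\lambda$ is a cardinal of the same cofinality in $V$, and $\lambda,d$ is a counterexample in $V$.

Apply Theorem \ref{hod} to $\lambda$ and $\mathscr{A}=d^{-1}\{1\}$.

\medskip\noindent\emph{Proof of $(\aleph)$.}
Choose $M'$ with $\omega_1,\lambda\in X_{M'}$.
The set $C'=C(M',\lambda)$ is a countable intersection of clubs, so it is a club of $\lambda$.
As $\omega_1^{\omega_1}<\lambda$, Lemma \ref{otp} gives $o(\lambda)\geq\omega_1$. Let
\[
S=\{\beta\in C':\cf(\beta)=\omega_1\text{ and }o(\beta)\geq\omega_1\}.
\]
This set meets every club $D\subseteq C'$.
To see this, take $\beta\in D$ with $\otp(D\cap\beta)=\omega_1^{\omega_1}$, so $\cf(\beta)=\omega_1$.
If $R\geq M'$ and $\beta\in X_R$, then $C(R,\beta)$ contains a tail of $D\cap\beta$ by Lemma \ref{points}$(d)$.
Hence $o(\beta)\geq\omega_1$ by Lemma \ref{otp}.

For $\beta\in S$ define
\[
f(\beta)=\min\{\sup(X_R\cap\beta):R\geq M',\ \beta\in X_R\}.
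\]
Then $f(\beta)<\beta$.
There is $\gamma<\lambda$ such that $S_\gamma=\{\beta\in S:f(\beta)\leq\gamma\}$ is unbounded in $\lambda$, since otherwise the ordinals closed under $\gamma\mapsto\sup S_\gamma$ would form a club disjoint from $S$.
Choose $M\geq M'$ with $\gamma\in X_M$.
We use Section \ref{sec:forcing} with this $M$, with $\ell=1$ and with $\kappa_0=\lambda$.
The set $C=C(M,\lambda)$ lies above $\gamma$, and by Lemma \ref{points}$(d)$ it contains a tail of $C'$.
So $S_\gamma\cap C$ is unbounded in $\lambda$.

Every $\beta\in S_\gamma\cap C$ is a marker.
Indeed, let $R$ witness the value of $f(\beta)$, and let $P$ be the result of comparing $R$ with $M$.
By Lemma \ref{amalgam}, applied over $M'$, we have $\tr(P)=X_R\cap C$, and the least element of this set is $\beta$.
If it has a second element $\beta'$, apply Lemma \ref{critical} to $\beta'$ and the normal tree from $M$ to $P$.
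This gives $Q\geq M$ with $X_Q\cap\lambda=X_P\cap\beta'$, so $\tr(Q)=\{\beta\}$.

Thus there are $\lambda$ many markers, and Proposition \ref{homog} gives $A$.

\medskip\noindent\emph{Proof of $(\beth)$ and $(\gimel)$.}
In case $(\gimel)$ let $\ell=1$ and $\chi_0=\chi$.
In case $(\beth)$, $\lambda$ is a limit cardinal by countable choice.
Here let $\ell=\omega$, and choose cardinals $\chi_n$ cofinal in $\lambda$ with $\chi_0>\aleph_1$ and $\chi_n^+<\chi_{n+1}$.
In both cases let $\kappa_n\in(\chi_n,\chi_n^+]$ be least with $o(\kappa_n)\geq\chi_n$, as given by Proposition \ref{order}.
Choose $M'$ such that $X_{M'}$ contains $\omega_1$ and all the ordinals $\chi_n,\kappa_n$.

We shall obtain a marker below $\kappa_n$ from each of many measures $U(\kappa_n,\xi)$.
The index $\xi$ has to be put into the range of a limit map without adding closure points below the earlier $\kappa_k$, and this requires a preliminary thinning out.

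For $n<\ell$ and $\xi\in[\omega_1,\chi_n)$, Lemma \ref{cut} gives $N\geq M'$ with $\xi\in X_N\subseteq H_{M'}(\chi_n)$.
Let $v_n(\xi)\in\prod_{k<n}\kappa_k$ be the lexicographically least value of $(\sup(X_N\cap\kappa_k):k<n)$ over all such $N$.
Let $Z_0=[\omega_1,\chi_0)$.
For $n>0$, some fiber of $v_n$ has order type at least $\chi_{n-1}$.
Otherwise $[\omega_1,\chi_n)$ would inject into $\chi_{n-1}\times\prod_{k<n}\kappa_k$, which has size at most $\chi_{n-1}^+<\chi_n$.
Let $Z_n$ be the first such fiber, and let $w_n$ be the value of $v_n$ on it.
Choose $M\geq M'$ such that $X_M$ contains all the coordinates of all the tuples $w_n$.
We use Section \ref{sec:forcing} with $M$ and $(\kappa_n:n<\ell)$.

Let $\xi\in Z_n$ and let $N$ witness the value of $v_n(\xi)$. We claim that $X_N\cap C=\emptyset$.
For $k<n$ the set $C_k$ lies above $w_n(k)=\sup(X_N\cap\kappa_k)$, because $w_n(k)\in X_M\cap\kappa_k$.
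For $k\geq n$, each $\delta\in C_k$ is above $\chi_n$, so $X_N\cap\kappa_k\subseteq H_M(\delta)\cap\kappa_k=\delta$. This proves the claim.

Let $R$ be the result of comparing $N$ with $M$.
Since $C_k\subseteq C(M',\kappa_k)$ for every $k$, Lemma \ref{amalgam} applied over $M'$ gives $\tr(R)=\emptyset$.
As $\xi\in X_R$ and $\omega_1\leq\xi<\chi_n\leq\min(\kappa_n,o(\kappa_n))$, Lemma \ref{traces}$(c)$ yields a marker in $C_n$ whose order is exactly $\xi$.

Therefore the sets $A_n\subseteq(\chi_n,\kappa_n)$ of Proposition \ref{homog} satisfy $|A_0|\geq\chi_0$ and $|A_n|\geq\chi_{n-1}$ for $n>0$.
This proves $(\gimel)$.
In case $(\beth)$ their union has size $\lambda$, and a bounded set meets only finitely many of them, so Proposition \ref{homog} applies to every bounded countable subset of the union.
\end{proof}

For singular $\chi$ the cardinal $\chi^+$ in $(\gimel)$ cannot be lowered to $\chi$, since $\chi\nrightarrow(\chi)^2_2$.

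\begin{proof}[Proof of Theorem \ref{main}]
Every Magidor cardinal is $\omega$-Magidor, so the stated conditions are necessary by Proposition \ref{negative}.

Suppose that $\lambda>\aleph_1$, $\cf(\lambda)\in\{\omega,\lambda\}$ and $c:[\lambda]^{\aleph_0\text{-bd}}\rightarrow\lambda$.
Define $d(y)=1$ iff $y\in[\lambda]^{\aleph_0\text{-bd}}$ and $c(y-\{\min y\})=\min y$.
Let $A$ be given by part $(\aleph)$ or $(\beth)$ of Theorem \ref{partition}, and let $\zeta<\zeta'$ be its first two elements.
In the singular case both lie in $A_0$.
Put $A'=A-\{\zeta,\zeta'\}$, and let $y\in[A']^{\aleph_0\text{-bd}}$.
By the choice of $A$ we have $d(\{\zeta\}\cup y)=d(\{\zeta'\}\cup y)$.
That is, $c(y)=\zeta$ iff $c(y)=\zeta'$, so neither holds.
Hence $c$ omits the color $\zeta$ on $A'$, and $\lambda$ is Magidor.

The same argument, with Martin's relation $\omega_1\rightarrow(\omega_1)^\omega_2$ (see \cite{Kl}) in place of Theorem \ref{partition}, shows that $\aleph_1$ is $\omega$-Magidor.
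\end{proof}

We close with two problems.
The hypothesis $V=\LR$ was used for \textsf{DC}, for the reflection below $\dto$ and for Theorem \ref{hod}.
According to \cite{JKSW}, Woodin extended the theorem on J\'onsson cardinals to $\mathsf{AD}^+$. We have not carried out the corresponding extension here.

\begin{question}
Does Theorem \ref{main} follow from $\mathsf{AD}^+$? Does it follow from \textsf{AD}?
\end{question}

Our homogeneous sets depend on the coloring, and we have not shown that they can be chosen from one filter.

\begin{question}
Assume $\mathsf{AD}+V=\LR$. Which Magidor cardinals below $\Theta$ carry a Magidor filter in the sense of \cite{BG}?
\end{question}

\end{document}
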